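\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cd}{{\bf cd}}
\renewcommand{\c}{{\bf c}}
\renewcommand{\d}{{\bf d}}
\newcommand{\Hp}{H_{\rm pyr}}
\newcommand{\Hc}{H_{\rm cub}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\begin{document}
\title[Chain Enumeration and Nonreal Zeros]
{Chain Enumeration in Convex Polytopes\\ and the Question of Brenti and Welker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenti and Welker asked whether the polynomial that enumerates chains of faces
of a convex polytope, that is, the $f$-polynomial of its barycentric
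subdivision, always has only real zeros. We answer this question in the negative
in every dimension $d\ge 56$. In high dimensions, a zero can have argument
arbitrarily close to $\pi/2$. Log-concavity fails as well: for $k\ge2$ and
$d\ge 21k^3$, the $f$-, $h$- and $\gamma$-vectors of the barycentric subdivision
of a $d$-polytope can all violate it in position $k$, by a factor that grows
exponentially with $d$. The examples are connected sums built from neighborly
cubical polytopes and iterated pyramids over polygons.
\end{abstract}

\maketitle

\section{Introduction \label{intro}}

Among the simplest invariants of a convex polytope are the numbers $c_j$ of
chains consisting of $j$ proper faces. They are the face numbers of the
barycentric subdivision of the boundary, and a good deal is known about the
linear inequalities they satisfy. For instance, Stanley's theorem that polytopes
have nonnegative $\cd$-index \cite{SCD} shows the $\gamma$-vector of this
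subdivision to be nonnegative, and so its $h$-vector to be unimodal.

Billera, Hsiao and van Willigenburg \cite{BHW} placed such inequalities in the
theory of peak quasisymmetric functions. They showed that the $\cd$-index of an
Eulerian poset gives, up to powers of 2, the expansion of its quasisymmetric
function in Stembridge's basis. The $\gamma$-vector is what remains of this
expansion when only the number of peaks is recorded. For the simplex it is
the distribution of peaks in the symmetric group, and the $h$-polynomial is the
Eulerian polynomial. The zeros of the latter are all real, and it is natural to
expect this to be true of every polytope.

This is the question raised by Brenti and Welker \cite{BW}: {\em does the
polynomial $\sum_j c_jx^j$ have only real zeros for every convex polytope?} They
proved that it does for simplicial polytopes, and so for simple ones.
Athanasiadis \cite{Ath} proved the same for cubical polytopes, and Athanasiadis
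and Kalampogia-Evangelinou \cite{AK} showed the property to be preserved on
taking pyramids and prisms. It holds in dimensions at most 5 by a theorem of Gal
on flag spheres \cite{Gal}. In the language of \cite{FMV}, the question is
whether Eulerian Chow polynomials of face lattices are real-rooted.

Counterexamples are known in larger classes of objects. Gal \cite{Gal} found flag
spheres of dimension 5 and higher whose $h$-polynomials have nonreal zeros.
Recently Faustini, Ferroni and Piazza \cite[Remark 7.5]{FFP} found a
Gorenstein$^*$ poset of rank 9 whose order complex has an $h$-vector that is not
log-concave. To our knowledge, the question for polytopes has remained open.

We will show that the answer is no in every dimension $d\ge56$, and that the
failure becomes severe as $d$ grows. In particular, there are polytopes for which
$$c_2^2<c_1c_3 .$$
The reason can be seen from two growth rates. In an iterated pyramid over a large
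polygon, $c_2/c_1$ is roughly $(9/4)^{d/2}$. In a large neighborly cubical
polytope, the {\em next} ratio $c_3/c_2$ is roughly $(7/3)^{d/2}$, which is
slightly greater. Glue two such polytopes together, with sizes chosen so that
they contribute equally to $c_2$. Then the first supplies most of $c_1$, the
second supplies most of $c_3$, and $c_1c_3/c_2^2$ has order $(28/27)^{d/2}$.

Gluing polytopes of different types is the classical way to produce $f$-vectors
that are not unimodal; see \cite{Bj} and \cite[Example 8.41]{Zie}. Gal's examples
also come from moving along a line in the space of $h$-polynomials. The new point
here is that two families of polytopes exist whose chain numbers are far enough
apart for this to succeed after barycentric subdivision. For the existence of the
cubical family we rely on Joswig and Ziegler \cite{JZ}.

The remainder of \S\ref{intro} sets up notation. In \S\ref{chains} we recall the
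generating functions for chains and multichains, in \S\ref{peaks} we compare
their coefficients with the $\gamma$-vector, and in \S\ref{constr} we list the
constructions we need.

In \S\ref{limits} we compute the limiting $h$-polynomials of the two families and
show that their positive combinations are again limits of polytopes.

In \S\ref{zeros} we locate nonreal zeros. This gives the answer to the question
of Brenti and Welker (Theorem \ref{main}), and shows that no closed sector about
the negative real axis narrower than a half plane contains the zeros of all chain
polynomials (Theorem \ref{sector}).

Finally, in \S\ref{logc}, we show that log-concavity can fail in any prescribed
position (Theorem \ref{logthm}).

\subsection{Chains and multichains \label{chains}}

Let $P$ be a convex polytope of dimension $d$. A face is {\em proper} if it is
neither $\emptyset$ nor $P$. We write $c_j=c_j(P)$ for the number of $j$-element
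chains of proper faces, so $c_0=1$, and set
\begin{equation}
c(P,x)=\sum_{j=0}^d c_jx^j,\qquad
h(P,x)=\sum_{j=0}^d h_jx^j=\sum_{j=0}^d c_jx^j(1-x)^{d-j}.
\label{ch}
\end{equation}
We call $c(P,x)$ the {\em chain polynomial} of $P$. Throughout, $h(P,x)$ is the
$h$-polynomial of the barycentric subdivision of the boundary of $P$, and not the
toric $h$-polynomial. Since $c(P,x)=(1+x)^d\,h(P,x/(1+x))$, a nonreal zero $\xi$
of $h(P,x)$ gives the nonreal zero $\xi/(1-\xi)$ of $c(P,x)$.

Multichains are easier to count than chains. Let $m_k=m_k(P)$ be the number of
multichains $F_1\subseteq\cdots\subseteq F_k$ of proper faces, and let
$z_k=z_k(P)$ be the number of such multichains of arbitrary faces. Sorting
multichains by their underlying chains gives
\begin{equation}
\sum_{k\ge0}m_kx^k=\frac{h(P,x)}{(1-x)^d},\qquad
\sum_{k\ge0}z_kx^k=\frac{h(P,x)}{(1-x)^{d+2}}.
\label{series}
\end{equation}
We have $z_k=Z(P,k+1)$, where $Z(P,t)$ is the zeta polynomial of the face lattice.
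It has degree $d+1$, with $Z(P,0)=0$ and $Z(P,1)=1$. Because the face lattice is
Eulerian of rank $d+1$,
$$Z(P,-t)=(-1)^{d+1}Z(P,t).$$
See \cite[\S\S3.12, 3.16]{ECI} for these facts.

\begin{proposition}
There is a polynomial $M(P,t)$ of degree at most $d-1$ such that $M(P,k)=m_k$ for
all $k\ge1$. It satisfies
$$M(P,-t)=(-1)^{d-1}M(P,t)\qquad\hbox{and}\qquad M(P,0)=1+(-1)^{d-1}.$$
\label{recip}
\end{proposition}

\begin{proof}
Set $M(P,t)=Z(P,t+1)-2Z(P,t)+Z(P,t-1)$. By (\ref{series}) and $Z(P,0)=0$, its
value at $k\ge1$ is $m_k$. The other assertions follow from the listed properties
of $Z(P,t)$.
\end{proof}

\subsection{Peaks and the $\gamma$-vector \label{peaks}}

Let $[w]_P$ be the coefficient of the word $w$ in the $\cd$-index of $P$, and let
$|w|_\d$ be the number of $\d$'s in $w$. By \cite[Theorem 2.1]{BHW}, the
quasisymmetric function of the face lattice is
$\sum_w 2^{-|w|_\d-1}[w]_P\,\Theta_w$, where the Stembridge basis element
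$\Theta_w$ belongs to a peak set of size $|w|_\d$. Putting $\c=1+x$ and $\d=2x$ in
the $\cd$-index gives $h(P,x)$, so that
\begin{equation}
h(P,x)=\sum_{j=0}^{\lfloor d/2\rfloor}\gamma_j\,x^j(1+x)^{d-2j},
\qquad \gamma_j=2^j\sum_{|w|_\d=j}[w]_P .
\label{gamma}
\end{equation}
Stanley \cite{SCD} proved that $[w]_P\ge0$ for all $w$. Hence the $\gamma_j$ and
the $h_j$ are nonnegative.

When the multichain numbers grow quickly, they give good approximations to all
three of the sequences $(c_j)$, $(h_j)$ and $(\gamma_j)$.

\begin{proposition}
Let $(u_j)$ be any one of these three sequences. Then for $k\ge1$ we have
$u_k\ge0$ and
$$z_k-(2d+2)\,z_{k-1}\ \le\ u_k\ \le\ z_k .$$
\label{compare}
\end{proposition}

\begin{proof}
By (\ref{ch}), (\ref{series}) and (\ref{gamma}),
$$\sum_k z_kx^k=\sum_j u_j\,x^j\varphi_j(x),$$
where in the three cases $\varphi_j$ is
$$(1-x)^{-j-2},\qquad (1-x)^{-d-2},\qquad (1+x)^{d-2j}(1-x)^{-d-2}.$$
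Thus $\varphi_j$ is a product of at most $2d+2$ factors, each equal to $1+x$ or
$(1-x)^{-1}$. Such a factor $\psi$ satisfies $0\le\psi-1\le x\psi$
coefficientwise. The identity $\psi\psi'-1=(\psi-1)\psi'+(\psi'-1)$ and induction
on the number of factors give
$$0\le\varphi_j-1\le(2d+2)\,x\varphi_j .$$
Multiply by $u_jx^j$, sum over $j$, and compare coefficients of $x^k$.
\end{proof}

\subsection{Three constructions \label{constr}}

The first construction is {\em capping} a facet $F$ of $P$. One adds a new vertex
that lies beyond $F$ and beneath all other facets. The facet $F$ disappears, the
pyramids over its proper faces and the new vertex appear, and all other proper
faces are unchanged. Every chain that is lost or gained consists of faces of the
pyramid over $F$. So the change in $h(P,x)$ depends only on the combinatorial type
of $F$.

The second is the {\em connected sum}. Suppose that each of the $d$-polytopes $P$
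and $Q$ has a facet that is a simplex. After projective transformations, they can
be glued along these facets to give a convex $d$-polytope $P\#Q$. Its boundary
complex is the union of the two boundary complexes with the common facet removed
(see \cite[Example 8.41]{Zie} or \cite[\S3.2]{RG}). A chain of proper faces of
$P\#Q$ lies in $P$ or in $Q$, and the chains that are lost or are counted twice
lie in the common simplex. Hence
\begin{equation}
h(P\#Q,x)=h(P,x)+h(Q,x)-e_d(x),
\label{sum}
\end{equation}
where the polynomial $e_d$ depends only on $d$.

The third is the main theorem of Joswig and Ziegler \cite{JZ}. A polytope is
{\em cubical} if each of its proper faces is combinatorially a cube.

\begin{theorem}[Joswig and Ziegler]
Whenever $n\ge d\ge 2r+2$, there is a cubical convex $d$-polytope whose
$r$-skeleton is combinatorially equivalent to that of the $n$-dimensional cube.
\label{JZthm}
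\end{theorem}

\section{Two limiting polynomials \label{limits}}

From now on $d\ge4$, and we write
\begin{equation}
a=\lfloor d/2\rfloor-1,\qquad d-1=2a+\eps,\qquad \eps\in\{1,2\}.
\label{aeps}
\end{equation}

\begin{definition}
A polynomial $H\in\R[x]$ is a {\em limit of $d$-polytopes} if there are
$d$-polytopes $P_n$ and real numbers $t_n\to\infty$ such that $h(P_n,x)/t_n$
converges to $H(x)$ coefficientwise.
\end{definition}

The numbers $c_j$, $h_j$, $\gamma_j$, $m_k$ and $z_k$ are linear functions of
$h(P,x)$. We define $c_j(H),\dots,z_k(H)$ for a limit $H$ by the same linear
functions. Proposition \ref{compare} then holds for $H$ by continuity. Note that
$z_0(H)=0$.

\subsection{Pyramids over polygons}

Let $Q_N$ be the $(d-2)$-fold pyramid over an $N$-gon. This is a $d$-polytope. An
edge of the polygon, together with the $d-2$ apices, spans a facet of $Q_N$ that
is a simplex. Define
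\begin{equation}
p_k=k(k+2)(k+1)^{d-1},\qquad
\Hp(x)=(1-x)^{d+2}\sum_{k\ge1}p_kx^k .
\label{pk}
\end{equation}

\begin{proposition}
$\Hp$ is a polynomial, and $h(Q_N,x)-\frac N3\Hp(x)$ does not depend on $N$.
\label{pyr}
\end{proposition}

\begin{proof}
The zeta polynomial of the face lattice of an $N$-gon is
$$t+2N\binom t2+2N\binom t3=t+\frac N3\,t(t^2-1).$$
The face lattice of $Q_N$ is the product of this lattice with a Boolean lattice of
rank $d-2$, so
$$Z(Q_N,t)=t^{d-1}+\frac N3\,t^{d-1}(t^2-1).$$
Put $t=k+1$ and use (\ref{series}).
\end{proof}

\subsection{Neighborly cubical polytopes}

For $n\ge d$, let $C_n$ be a cubical $d$-polytope having the $a$-skeleton of the
$n$-cube, as given by Theorem \ref{JZthm}. Define
\begin{equation}
q_k=k^{\eps}\Bigl(k^2-\frac14\Bigr)^{a},\qquad
\Hc(x)=(1-x)^{d}\sum_{k\ge1}q_kx^k .
\label{qk}
\end{equation}

\begin{proposition}
Let $t_n=2^{n+\eps}\binom na$. Then $\Hc$ is a polynomial, and
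$h(C_n,x)/t_n\to\Hc(x)$ as $n\to\infty$.
\label{cub}
\end{proposition}

\begin{proof}
In a segment, there are $2k-1$ multichains of $k$ nonempty faces that end with
the whole segment. In an $i$-cube, the corresponding number is therefore
$(2k-1)^i$. If $C_n$ has $f_i$ faces of dimension $i$, it follows that
\begin{equation}
M(C_n,t)=\sum_{i=0}^{d-1}f_i\,(2t-1)^i=\sum_{i=0}^{d-1}2^if_i\,\Bigl(t-\frac12\Bigr)^i .
\label{Mcub}
\end{equation}
For $i\le a$ we have $2^if_i=2^n\binom ni$.

Let $V$ be the space of real polynomials $M$ of degree at most $d-1$ with
$M(-t)=(-1)^{d-1}M(t)$. Let $\Phi:V\to\R^{a+2}$ record the coefficients of
$(t-\frac12)^0,\dots,(t-\frac12)^a$ in $M$, followed by $M(0)$. A polynomial in
the kernel of $\Phi$ vanishes to order $a+1$ at $\frac12$, hence also at
$-\frac12$, and it vanishes at $0$. Since $2a+3>d-1$, it is zero. So $\Phi$ is
injective.

By Proposition \ref{recip}, $M(C_n,t)\in V$, and by (\ref{Mcub})
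$$\Phi\bigl(M(C_n,t)/t_n\bigr)\longrightarrow(0,\dots,0,2^{-\eps},0).$$
This vector is the image under $\Phi$ of $t^\eps(t^2-\frac14)^a\in V$. As $V$ is
finite dimensional, $M(C_n,t)/t_n$ converges to $t^\eps(t^2-\frac14)^a$. Thus
$m_k(C_n)/t_n\to q_k$ for every $k\ge1$, while $m_0/t_n\to0$. The assertion now
follows from (\ref{series}).
\end{proof}

\begin{example}
For $d=4$ we have $a=\eps=1$, and the $f$-vector of $C_n$ is
$2^{n-2}\,(4,\,2n,\,3n-6,\,n-2)$. The part of (\ref{Mcub}) that is proportional to
$n2^{n-2}$ is
$$2(2t-1)+3(2t-1)^2+(2t-1)^3=8t\Bigl(t^2-\frac14\Bigr),$$
in agreement with Proposition \ref{cub}.
\end{example}

\subsection{Adding the two limits}

\begin{proposition}
For every real $\lambda>0$, the polynomial $\Hc+\lambda\Hp$ is a limit of
$d$-polytopes.
\label{mix}
\end{proposition}

\begin{proof}
We first give $C_n$ a facet that is a simplex. Capping any facet produces a facet
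that is a pyramid over a $(d-2)$-cube. Capping that facet produces a twofold
pyramid over a $(d-3)$-cube, and so on. After $d-2$ steps we have a polytope
$C_n'$ with a facet that is a $(d-2)$-fold pyramid over a segment, that is, a
simplex. The types of the capped facets do not depend on $n$, so neither does
$h(C_n',x)-h(C_n,x)$.

Now let $N=\lceil3\lambda t_n\rceil$, which is at least 3 for large $n$, and set
\begin{equation}
P_n=C_n'\,\#\,Q_N .
\label{Pn}
\end{equation}
By (\ref{sum}) and Propositions \ref{pyr} and \ref{cub},
$h(P_n,x)/t_n\to\Hc(x)+\lambda\Hp(x)$.
\end{proof}

The rest of the argument depends on the ratios of consecutive terms in (\ref{pk})
and (\ref{qk}). For $k\ge1$ these are
\begin{align*}
\alpha_k&=\frac{p_{k+1}}{p_k}=\frac{(k+1)(k+3)}{k(k+2)}\Bigl(\frac{k+2}{k+1}\Bigr)^{d-1},\\
\beta_k&=\frac{q_{k+1}}{q_k}=\Bigl(\frac{k+1}{k}\Bigr)^{\eps}\Bigl(\frac{2k+3}{2k-1}\Bigr)^{a}.
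\end{align*}
Both sequences are strictly decreasing. Using (\ref{aeps}) we obtain, for $k\ge2$,
\begin{equation}
\frac{\beta_k}{\alpha_{k-1}}=\frac{k^2-1}{k(k+2)}\,\rho_k^{\,a},
\quad\hbox{where}\quad
\rho_k=\frac{(2k+3)k^2}{(2k-1)(k+1)^2}=1+\frac1{(2k-1)(k+1)^2}.
\label{key}
\end{equation}
What matters is that $\rho_k>1$. We record the three comparisons needed in the
next section:
\begin{equation}
\frac{\beta_2}{\alpha_1}=\frac38\Bigl(\frac{28}{27}\Bigr)^a,\qquad
\frac{\beta_3}{\alpha_1}\le\frac13\Bigl(\frac45\Bigr)^a,\qquad
\frac{\beta_2}{\beta_1}\le\frac34\Bigl(\frac7{15}\Bigr)^a .
\label{three}
\end{equation}

\section{Nonreal zeros \label{zeros}}

\subsection{The question of Brenti and Welker}

Our main result is

\begin{theorem}
For every $d\ge56$ there is a convex $d$-polytope $P$ such that the chain
polynomial $c(P,x)$ and the polynomial $h(P,x)$ have nonreal zeros.
\label{main}
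\end{theorem}

We will show that $\Hc$ has two zeros on the negative axis before $\Hp$ has one.
Some positive combination must then have nonreal zeros. This last step is a
special case of the known relation between real-rooted combinations and common
interlacing \cite{Ded,CS}, and we include its short proof.

\begin{proposition}
Let $A$ and $B$ be real polynomials and let $0<y_1<y_0$. Suppose that $A>0$ on
$[0,y_0]$, and that $B(0)>0$, $B(y_1)<0$ and $B(y_0)>0$. Then $B+\lambda A$ has a
nonreal zero for some $\lambda>0$.
\label{pencil}
\end{proposition}

\begin{proof}
The function $-B/A$ is negative at both ends of $[0,y_0]$ and positive at $y_1$.
So its maximum $\lambda_0$ is positive and is attained at an interior point $y^*$.
The polynomial $B+\lambda_0A$ is not identically zero, and it vanishes at $y^*$.
By Hurwitz's theorem, $B+\lambda A$ has a zero that tends to $y^*$ as $\lambda$
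decreases to $\lambda_0$. But $B+\lambda A>0$ on $[0,y_0]$ for $\lambda>\lambda_0$.
Hence this zero is not real when $\lambda$ is close to $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $d\ge56$, we have $a\ge27$. The polynomials $\Hp$ and $\Hc$ vanish at $0$,
so
$$A(y)=\frac{\Hp(-y)}{-y}\qquad\hbox{and}\qquad B(y)=\frac{\Hc(-y)}{-y}$$
are polynomials. By (\ref{pk}) and (\ref{qk}), for $0\le y<1$ they have the same
signs as the convergent series
$$A^*(y)=p_1-p_2y+p_3y^2-\cdots\qquad\hbox{and}\qquad
B^*(y)=q_1-q_2y+q_3y^2-\cdots .$$
We check the hypotheses of Proposition \ref{pencil} with $y_0=1/\alpha_1<1$ and
$y_1=2/\beta_1$. Clearly $A^*(0)$ and $B^*(0)$ are positive.

Let $0<y\le y_0$. Then $\alpha_1y\le1$, and $\alpha_ky<1$ for $k\ge2$. Grouping
the terms of $A^*(y)$ in consecutive pairs shows that $A^*(y)>0$.

For $B^*$ we use the numerical bounds $(28/27)^{27}>2.6695$ and
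$(4/5)^{27}<0.0025$. Together with (\ref{three}) they give
\begin{equation}
\beta_2y_0>1.001,\qquad \beta_3y_0<0.0009,\qquad \beta_2/\beta_1<1/4 .
\label{numbers}
\end{equation}
In particular $y_1<1/\beta_2<y_0$. For $0<y\le y_0$, the terms of $B^*(y)$
decrease in absolute value from the third term on, so
\begin{equation}
q_1-q_2y+q_3y^2-q_4y^3\ \le\ B^*(y)\ \le\ q_1-q_2y+q_3y^2 .
\label{alt}
\end{equation}
The upper bound in (\ref{alt}) gives
$$B^*(y_1)\le q_1\bigl(1-2+4\beta_2/\beta_1\bigr)<0 .$$
The lower bound gives
$$B^*(y_0)>q_2y_0\bigl(\beta_2y_0(1-\beta_3y_0)-1\bigr)
>q_2y_0\,(1.001\cdot0.9991-1)>0 .$$

By Proposition \ref{pencil}, there is a $\lambda>0$ for which $\Hc+\lambda\Hp$ has
a nonreal zero. This polynomial is not identically zero, and by Proposition
\ref{mix} it is the limit of the polynomials $h(P_n,x)/t_n$. By Hurwitz's theorem,
$h(P_n,x)$ has a nonreal zero for all large $n$. The same is then true of
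$c(P_n,x)$.
\end{proof}

\begin{remark}
The chain polynomial of $C_n$ has only real zeros by \cite{Ath}, and so does that
of $Q_N$ by \cite{AK}. The nonreal zeros arise from combining the two families.
They disappear after a second barycentric subdivision, since Brenti and Welker's
theorem \cite{BW} applies to every simplicial complex with nonnegative $h$-vector.
\end{remark}

\subsection{The position of the zeros}

One might hope that the zeros of chain polynomials at least stay in a narrow
sector about the negative real axis. They do not.

\begin{theorem}
Let $\delta>0$. For every sufficiently large $d$, there is a convex $d$-polytope
$P$ such that each of $h(P,x)$ and $c(P,x)$ has a zero whose argument is within
$\delta$ of $\pi/2$.
\label{sector}
\end{theorem}

\begin{proof}
Let $\lambda=q_2/p_2$ and $T=\Hc+\lambda\Hp$, and put
$$\tau=(\alpha_1\beta_2)^{-1/2},\qquad
\eta=\alpha_1\tau=(\alpha_1/\beta_2)^{1/2}.$$
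By (\ref{three}), as $d\to\infty$ we have $\eta\to0$ and
$\beta_3\tau=\eta\beta_3/\alpha_1\to0$. Also $\alpha_1/\beta_1<\eta^2\to0$, and
$d\tau\to0$ because $\alpha_1$ grows exponentially.

Let $x=\tau w$, where $w$ is complex and $|w|\le2$. Since
$\lambda p_1=q_2/\alpha_1$, we have
\begin{align*}
\frac{T(x)}{\lambda p_1x}
={}&(1-x)^{d+2}\sum_{k\ge1}\frac{p_k}{p_1}\,x^{k-1}\\
&+(1-x)^d\Bigl(\frac{\alpha_1}{\beta_1}+\eta w
+w^2\sum_{k\ge3}\frac{q_k}{q_3}\,x^{k-3}\Bigr).
\end{align*}
Now $p_k/p_1\le\alpha_1^{k-1}$ and $q_k/q_3\le\beta_3^{k-3}$. So both series tend
to 1 uniformly in $w$, as do the powers of $1-x$. The right-hand side therefore
tends uniformly to $1+w^2$.

By Hurwitz's theorem, $T$ has a zero $\xi_d=\tau w_d$ with $w_d\to i$. The
arguments of $\xi_d$ and of $\xi_d/(1-\xi_d)$ both tend to $\pi/2$. For each fixed
large $d$, Proposition \ref{mix} and Hurwitz's theorem give polytopes $P_n$ for
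which $h(P_n,x)$ has a zero arbitrarily close to $\xi_d$.
\end{proof}

\section{The failure of log-concavity \label{logc}}

If a polynomial with nonnegative coefficients $u_j$ has only real zeros, then
$u_k^2\ge u_{k-1}u_{k+1}$ for all $k$. We show that for polytopes even this
consequence of real-rootedness is false, and that no constant factor will restore
it. Recall $\rho_k>1$ from (\ref{key}).

\begin{theorem}
Let $k\ge2$ and $d\ge21k^3$. There is a convex $d$-polytope $P$ such that
$$u_{k-1}\,u_{k+1}\ >\ \frac{1}{11}\,\rho_k^{\,\lfloor d/2\rfloor-1}\,u_k^2\ >\ u_k^2$$
holds for each of the three sequences $u_j=c_j(P)$, $u_j=h_j(P)$ and
$u_j=\gamma_j(P)$.
\label{logthm}
\end{theorem}

\begin{proof}
By (\ref{series}), (\ref{pk}) and (\ref{qk}), we have $z_j(\Hp)=p_j$, where
$p_0=0$, and
$$r_j:=z_j(\Hc)=\sum_{i=1}^j(j+1-i)\,q_i .$$
Since $q_{i+1}\ge\beta_kq_i$ for $i\le k$,
\begin{equation}
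r_{k+1}\ \ge\ \sum_{i=1}^k(k+1-i)\,q_{i+1}\ \ge\ \beta_kr_k .
\label{rk}
\end{equation}

Let $\lambda=r_k/p_k$ and $T=\Hc+\lambda\Hp$. Let $u$ stand for any one of $c$,
$h$ and $\gamma$. Proposition \ref{compare}, applied to the limits $\Hc$ and
$\Hp$, together with (\ref{rk}), gives
\begin{align*}
u_k(T)&\le r_k+\lambda p_k=2r_k,\\
u_{k+1}(T)&\ge u_{k+1}(\Hc)\ge\beta_kr_k\Bigl(1-\frac{2d+2}{\beta_k}\Bigr),\\
u_{k-1}(T)&\ge\lambda\,u_{k-1}(\Hp)
\ge\frac{r_k}{\alpha_{k-1}}\Bigl(1-(2d+2)\frac{p_{k-2}}{p_{k-1}}\Bigr).
\end{align*}

Both expressions in parentheses exceed $0.999$. To see this, note that
$\beta_k\ge(1+1/k)^{d-1}$ because $\rho_k>1$, and that
$p_{k-1}\ge(1+1/k)^{d-1}p_{k-2}$. The hypothesis on $d$ gives $d\ge168$ and
$(d-1)/k\ge2d^{2/3}$, so
$$(1+1/k)^{d-1}\ge2^{(d-1)/k}\ge 4^{d^{2/3}}>1000\,(2d+2).$$

Since $(k^2-1)/(k(k+2))\ge3/8$, we conclude from (\ref{key}) that
\begin{equation}
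u_{k-1}(T)\,u_{k+1}(T)\ >\ 0.998\cdot\frac38\,\rho_k^{\,a}\,r_k^2
\ >\ \frac1{11}\,\rho_k^{\,a}\,(2r_k)^2\ \ge\ \frac1{11}\,\rho_k^{\,a}\,u_k(T)^2 .
\label{final}
\end{equation}
This inequality between the outer terms is strict and homogeneous. By Proposition
\ref{mix} it holds for the polytopes $P_n$ when $n$ is large, simultaneously for
the three choices of $u$. For these polytopes $u_k>0$, since $u_k(P_n)$ tends to
infinity: indeed $u_k(T)\ge\lambda\bigl(p_k-(2d+2)p_{k-1}\bigr)>0$ by the same
estimate as above.

It remains to check that $\rho_k^{\,a}>11$. Write $\rho_k=1+1/K$, where
$K=2k^3+3k^2-1\ge27$. Then $a\ge(21k^3-3)/2\ge3K$, and so
$\rho_k^{\,a}>(2.6)^3>11$.
\end{proof}

Multiplying the $j$th term of a sequence by $2^{-j}$ does not affect
log-concavity. So (\ref{gamma}) lets us restate the result in terms of the
$\cd$-index, or equivalently of the distribution of peak numbers in the
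Stembridge expansion of \cite{BHW}.

\begin{corollary}
For $k\ge2$ and $d\ge21k^3$, there is a convex $d$-polytope $P$ with
$$\Bigl(\sum_{|w|_\d=k}[w]_P\Bigr)^2<
\Bigl(\sum_{|w|_\d=k-1}[w]_P\Bigr)\Bigl(\sum_{|w|_\d=k+1}[w]_P\Bigr).$$
\end{corollary}

\begin{example}
For $k=2$, the error terms in the proof are already below $0.001$ when $d\ge134$.
In that range $a\ge66$, and $(28/27)^{66}>11$, so (\ref{final}) applies. Thus in
every dimension $d\ge134$ there is a polytope with $c_2^2<c_1c_3$. The square of
the number of comparable pairs of proper faces is smaller than the number of
proper faces times the number of three-element chains.
\end{example}

\begin{remark}
Neighborly simplicial polytopes could not take the place of $C_n$. For $d=2b$,
their numbers $m_k$ are asymptotically proportional to
$k^b\bigl((k+1)^b-(k-1)^b\bigr)$. So $m_3/m_2$ is roughly $2^{d/2}$, which falls
short of $(9/4)^{d/2}$. Passing from simplices to cubes replaces the factor
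$k(k+1)$ by $(k-\frac12)(k+\frac12)$, and this shift is just large enough.
\end{remark}

\begin{remark}
Our argument leaves the dimensions $6\le d\le55$ undecided. We also do not know
whether the number of nonreal zeros of $c(P,x)$ is bounded over all polytopes, or
whether a zero can have positive real part. Finally, connected sums do not
preserve the class of zonotopes, and our examples say nothing about the chain
polynomials of zonotopes or hyperplane arrangements.
\end{remark}

\end{document}
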